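\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\prf}{\smallskip\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Pair Diffusion along Streamlines in Planar Synthetic Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Kinematic Simulations of planar turbulence with a $k^{-5/3}$ spectrum,
the separation of a pair depends for a long time on its initial value
$\Delta_0$. It has been asked whether Richardson's $t^3$ law is recovered as
the inertial range widens. We prove that it is not, for the Gaussian form of
the model. Uniformly in the width of the range, and up to factors
$t^{-\varepsilon}$, the mean square separation is at most $\Delta_0^2+t^4$
and the squared separation of a typical pair is at most
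$\Delta_0^2+\Delta_0^{5/3}t+t^{38/3}$. The second bound shows that typical
pairs in the plane do not follow the $t^6$ law of sweeping theory either. We
also find the exact limit law for times between $D^{1/3}$ and $D^{1/7}$,
where $D$ is the larger of $\Delta_0$ and the cut-off scale. The separation
is aligned with the flow and conditionally Gaussian, with an explicit
variance set by its initial value. The proofs rest on the near conservation
of the stream function.
\end{abstract}

\maketitle

How quickly two neighbouring trajectories forget their initial separation
$\Delta_0$ is a basic question about any flow. In a smooth chaotic flow the
separation $\Delta$ remains proportional to $\Delta_0$ for as long as it is
small. Turbulence is expected to behave differently. According to
Richardson's law \cite{richardson}, the mean square separation in the
inertial range is
\begin{equation}
\av{\Delta^2}\approx G\,\epsilon_d\,t^3 ,
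\label{rich}
\end{equation}
where $\epsilon_d$ is the dissipation rate and $G>0$ does not depend on
$\Delta_0$. The law should set in after Batchelor's time
$(\Delta_0^2/\epsilon_d)^{1/3}$ \cite{batchelor}.

Kinematic Simulation (KS) tests this claim by advecting fluid elements in a
sum of random Fourier modes \cite{KS}. Nicolleau and Vassilicos \cite{NV}
found that planar KS agrees with the laboratory statistics of Jullien {\it et
al.} \cite{jullien}. They also found that $\av{\Delta^2}$ depends on
$\Delta_0$ over most of the inertial range of times, even for scale ratios of
order $10^5$, and they asked whether (\ref{rich}) would emerge at still
larger ratios.

Later work drew attention to sweeping \cite{chaves,TD}. The large eddies of
KS carry the pair but not the small eddies, so the relative velocity
decorrelates quickly. Thomson and Devenish \cite{TD} argued that this gives
$\av{\Delta^2}\sim t^6$ in a strong mean flow. Without a mean flow they
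predicted $t^{9/2}$ in three dimensions, owing to the few pairs that are
swept slowly. Eyink and Benveniste \cite{EB} argued from a closure for $t^6$
in both cases, and simulations have been interpreted in conflicting ways
\cite{osborne,NN}.

Rigorous results are recent and concern other fields. For steady multiscale
random fields with H\"older exponent $1/3$, Colombo, Hess-Childs and Rowan
\cite{CHR} prove that trajectories from a common non-stagnant point separate
by at most $t^{2-\varepsilon}$. They conjecture that the true rate is the
sweeping rate $\Delta\sim t^3$. Steady planar random flows have no Richardson
dispersion \cite{BBDM}, but KS is unsteady. Lower bounds on separation are
known when the modes decorrelate fast enough \cite{LP}, and Richardson
dispersion has been proved for a model whose small eddies are carried by the
large ones \cite{FM}.

In this paper we answer the question of \cite{NV} in the negative. We bound
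the typical separation in unsteady planar KS by $t^{19/3}$, which is far
below both the bound and the conjectured rate just quoted. We also determine
the dependence on $\Delta_0$ exactly, up to times much longer than those of
either Batchelor or sweeping theory.

We take the Gaussian field obtained from that of \cite{NV} when the number of
modes tends to infinity. In units of the largest eddies, the velocity is
${\bf u}=(\partial_y\psi,-\partial_x\psi)$. The stream function $\psi$ is the
sum of a linear function, giving a constant mean flow $\bar{\bf u}$ (possibly
zero), and a centred stationary Gaussian field with covariance
\begin{equation}
\int_{1\le|{\bf k}|\le1/\eta}|{\bf k}|^{-14/3}
\cos\big({\bf k}\cdot{\bf x}+\lambda|{\bf k}|^{2/3}t\big)\,d{\bf k}.
\label{cov}
\end{equation}
The energy spectrum is $\pi k^{-5/3}$, the unsteadiness parameter is
$\lambda\ge0$, and $0<\eta\le1/2$. Two elements are released at time $0$ from
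the origin and from a fixed point $\boldsymbol\Delta_0$ with
$\Delta_0=|\boldsymbol\Delta_0|\le1$. Their separation is
$\boldsymbol\Delta(t)$, of length $\Delta(t)$. We write
${\bf u}({\bf 0},0)=U{\bf e}$ with $|{\bf e}|=1$.

The notation $X\prec Y$ means that, for all $\varepsilon,p>0$, the
probability of $X>t^{-\varepsilon}Y$ is at most $Ct^p$ for $0<t\le1/2$.
Constants may depend on $\lambda$, $\bar{\bf u}$ and the exponents chosen,
but never on $\eta$ or $\boldsymbol\Delta_0$.

\stm{Theorem 1} {\it The separation satisfies
\begin{equation}
\Delta(t)\prec\Delta_0+\min\Big\{t^{3/2},\
\Delta_0^{5/6}(t/U)^{1/2}+t^{19/3}U^{-29/3}\Big\}.
\label{main}
\end{equation}
For all $\varepsilon,q>0$ and $t\le1/2$,
\begin{align}
\av{\Delta^2}&\le Ct^{-\varepsilon}(\Delta_0^2+t^4),\label{ms}\\
\av{\Delta^q}&\le Ct^{\min(19q/3,\ 1+3q/2)-\varepsilon}
\qquad\text{if }\Delta_0\le t^7 .\label{mom}
\end{align}}

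By (\ref{ms}), $\av{\Delta^2}\ge Gt^3$ with $G>0$ fixed requires either that
$t$ exceed a constant or that $t^{3+\varepsilon}\le C\Delta_0^2$. No
Richardson range opens up as $\eta,\Delta_0\to0$. The exponent $4$ is what
the counting of slowly swept pairs in \cite{TD} gives in the plane. For pairs
with $U$ of order one, (\ref{main}) gives $\Delta^2\ll t^6$ whenever
$\Delta_0\le t^{3+\varepsilon}$, which is the range where sweeping theory
predicts $t^6$. The next theorem says what happens instead.

\stm{Theorem 2} {\it Fix $0<\varepsilon\le1$. Let $t\to0$ while
$\boldsymbol\Delta_0\ne0$ and $\eta$ vary so that $D=\max(\Delta_0,\eta)$
obeys $t^{7-\varepsilon}\le D\le t^{3+\varepsilon}$. Let $h$ be the component
of $\boldsymbol\Delta_0$ normal to ${\bf e}$. Then
\begin{equation}
\boldsymbol\Delta(t)=\Big(\frac{8\pi t\,S(h)}{U}\Big)^{1/2}
\big(\zeta{\bf e}+o(1)\big),\qquad
S(h)=\int_1^{1/\eta}k^{-8/3}(1-\cos kh)\,dk .
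\label{clt}
\end{equation}
Here $o(1)$ tends to zero in probability, and $\zeta$ converges in law,
jointly with ${\bf u}({\bf 0},0)$, to an independent standard normal
variable.}
\medskip

For $\eta\ll|h|$ one has
$8\pi S(h)\simeq\frac{18\sqrt3\,\pi}{5}\Gamma(\frac13)|h|^{5/3}$, so the term
$\Delta_0^{5/6}(t/U)^{1/2}$ in (\ref{main}) is attained. For $|h|\ll\eta$ one
has $8\pi S(h)\simeq12\pi h^2\eta^{-1/3}$. A pair released below the cut-off
scale thus has a separation proportional to $\Delta_0$ up to times of almost
$\eta^{1/7}$, although the Kolmogorov time is $\eta^{2/3}$. Sweeping theory
also has a diffusive stage \cite{TD,EB}, but it ends at $t\sim D^{1/3}$, where
(\ref{clt}) begins.

The exponents have a simple heuristic origin, which the proofs do not assume.
Sweeping across a gap $h$ between two paths produces a time lag
$\tau\sim h^{5/6}t^{1/2}$. The gap itself hardly changes, because $\psi$ is
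nearly conserved (see \cite{vlad} for other effects of this invariant). It
changes only because the second element arrives late, in a flow that has
evolved. Since $\partial_t\psi$ varies by about $\lambda t^{2/3}$ along the
path, the change is about $\lambda\tau t^{2/3}$. This is comparable to $h$
when $h\sim t^7$ and $\tau\sim t^{19/3}$.

The proofs use a coordinate as time and $\psi$ as a dependent variable, a
classical reduction of Hamiltonian mechanics \cite{arnold}. We average the
reduced equations along trajectories. As in \cite{CHR}, the averages are
converted into stability by nonlinear Young estimates \cite{CG}. The gain
comes from the reduction and from a cancellation at second order. Lemmas 1--3
treat a field with the smallest scales removed, and Lemma 4 restores those
scales.

A {\it frame} consists of an origin in space and time, axes $(x,y)$, a length
$\ell\le1$ and a speed $V$. We measure lengths in units of $\ell$ and times
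in units of $\ell/V$, and we suppose that $\sigma=\ell^{1/3}/V$ is small. In
these units the modes with $|{\bf k}|>1$ have the covariance (\ref{cov}),
multiplied by $\sigma^2$ and with $\lambda\sigma$ in place of $\lambda$. The
other modes and the mean flow form the {\it background}, whose velocity at
the origin is ${\bf v}$. From the background stream function we subtract its
value at $x=y=0$, a function of time that does not affect ${\bf u}$.

Until the end of Lemma 4, $\prec$ refers to powers of $\sigma$, and
``with overwhelming probability'' means outside an event of probability
$O(\sigma^p)$ for every $p$. All statements are made on the event
$|{\bf v}-{\bf e}_1|\le1/10$, where ${\bf e}_1$ points along the $x$ axis.

Let $f$ be a band of modes with wavenumbers in $[1/2R,1/R]$. Sobolev's
inequality on cells of side $\min(R,1)$ gives, on the cube
$|x|,|y|,|t|\le10$ and for large $p$,
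\begin{equation}
\big\langle\sup|\nabla^i\partial_t^jf|^p\big\rangle^{1/p}\le
C\min(R,1)^{-3/p}\,\sigma R^{4/3-i}(\sigma R^{-2/3})^j .
\label{sup}
\end{equation}
The background stream function minus $v_1y-v_2x$ obeys (\ref{sup}) with
$R=1$. Indeed the sum over dyadic $R\ge1$ converges if $i\ge2$ or $i,j\ge1$,
and the other derivatives follow by integration from the origin. Summing also
over $R\le1$ gives $\sup|{\bf u}-{\bf v}|\prec\sigma$. The same holds for the
{\it truncation at} $r\le1$, in which the modes $|{\bf k}|>1/r$ are removed.
By Doob's inequality it holds simultaneously for any countable set of $r$. We
may therefore assume that all these velocities lie within $1/5$ of
${\bf e}_1$. Trajectories are then graphs $(y(x),t(x))$ with $|dy/dx|\le1/4$
and $5/6\le dt/dx\le5/4$.

Fix $0<\kappa\le1/3$. Choose $\mu$ and scales $R_0>R_1>\dots>R_N$, with
$R_m\ge R_{m-1}/2$ and $N=O(\log\sigma^{-1})$, such that
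\begin{equation}
\sigma^{2-\kappa}\le\mu\le1,\qquad R_0=\theta\equiv\mu\sigma,\qquad
\delta_m\equiv\theta R_m^{-1/6}\le\sigma^\kappa .
\label{par}
\end{equation}
In particular $R_N\ge\sigma^{18}$. Let $\psi^m$ be the truncation at $R_m$,
and put $f_m=\psi^m-\psi^{m-1}$, $a_m=\sigma R_m^{1/3}$ and $s=\mu t$. For
$R\le\theta$ an $s$-derivative in (\ref{sup}) costs
$\sigma R^{-2/3}/\mu\le1/R$. Writing $\partial^j$ for any $j$ derivatives in
$(y,s)$, we obtain
\begin{equation}
|\partial^jf_m|\prec a_mR_m^{1-j}\ \ (j\ge0),\qquad
|\partial^j\psi^m|\prec a_mR_m^{1-j}\ \ (j\ge2),\qquad
|\partial_s\psi^m|\prec\sigma^2/\mu\le\sigma^\kappa .
\label{der}
\end{equation}
The second bound holds because a band of scale $R$ contributes
$\sigma R^{4/3}\max(1/R,\sigma R^{-2/3}/\mu)^j$, which does not increase with
$R$ when $j\ge2$.

Since $\partial_y\psi^m\ge4/5$, the equation $\psi^m(x,y,t)=H$ can be solved
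as $y=K^m(x,H,s)$ for $0\le x\le1$ and $|H|,|t|\le5$. This region contains
all the curves used below. On functions of $z=(H,s)$ we let $\partial$ act in
$z$. Implicit differentiation gives $|\partial K^m|\le C$, and
$|\partial^jK^m|\prec a_mR_m^{1-j}$ for $j\ge2$. Along a trajectory of
$\psi^m$ we have $dH/dt=\partial_t\psi^m$ and $dx/dt=\partial_y\psi^m$, so
\begin{equation}
\frac{dz}{dx}=B^m(x,z),\qquad B^m=\mu\,(-\partial_sK^m,\ \partial_HK^m).
\label{ode}
\end{equation}
We put $b_m=B^m-B^{m-1}$.

Let $K_\alpha$ be the inverse function for $\psi^{m-1}+\alpha f_m$, where
$0\le\alpha\le1$. It obeys the same bounds as $K^m$. Repeated differentiation
gives Lagrange's formula
$\partial_\alpha^iK_\alpha=(-1)^i\partial_H^{i-1}
[f_m(x,K_\alpha,t)^i\,\partial_HK_\alpha]$. With $K=K^{m-1}$ and
$F=f_m(x,K,t)$, Taylor's formula in $\alpha$ yields
\begin{equation}
K^m-K^{m-1}=-K_HF+\tfrac12\partial_H\big[K_H(F^2-\av{f_m^2})\big]+E_m,
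\qquad|\partial^jE_m|\prec a_m^3R_m^{1-j}.
\label{exp}
\end{equation}
Here $E_m$ is the Taylor remainder plus $\frac12K_{HH}\av{f_m^2}$. This is
the cancellation mentioned above: $\av{f_m^2}$ is a constant, so the mean of
the quadratic term is of third order. We also have the pointwise bounds
\begin{equation}
|\partial B^0|\prec\theta^{1/3},\qquad
|\partial^jb_m|\prec\theta R_m^{1/3-j}=\delta_mR_m^{1/2-j}.
\label{point}
\end{equation}

The {\it reference curves} of order $m$ are the solutions of
$dz/dx=B^{m-1}$ that start at $x=0$ from a fixed grid of mesh $\sigma^{40}$
in the set $|H|,|t|\le2$, together with the solution $Y_m$ through
$x=y=t=0$. They are independent of $f_m$. Along them we gain a factor
$R_m^{1/2}$ over (\ref{point}).

\stm{Lemma 1} {\it Simultaneously for $1\le m\le N$, reference curves $Y$ of
order $m$, constant vectors $|c|\le3\theta$, intervals $I\subset[0,1]$ and
$j\le2$,
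\begin{equation}
\Big|\int_I\partial^jb_m(x,Y+c)\,dx\Big|\prec\delta_mR_m^{1-j}|I|^{1/2}.
\label{avg}
\end{equation}}

\prf Write $R=R_m$ and condition on the modes in $\psi^{m-1}$, assuming the
bounds above for them. Then $Y+c$ corresponds to a known curve
$(x,y(x),t(x))$, with $y=K^{m-1}(x,Y+c)$ and $|dt/dx|\le5/4$. Put
$\varphi_{\bf k}(x)=k_1x+k_2y(x)+\lambda\sigma|{\bf k}|^{2/3}t(x)$. For a
smooth $\chi$ supported in an annulus and a real $g$,
\begin{equation}
R^2\!\int\!\chi(R{\bf k})\Big|\int_Ige^{i\varphi_{\bf k}}dx\Big|^2d{\bf k}
=\!\int_I\!\int_I g(x)g(x')Q\,dx\,dx',\quad
Q=\!\int\!\chi({\bf q})
e^{i\varphi_{{\bf q}/R}(x)-i\varphi_{{\bf q}/R}(x')}d{\bf q}.
\label{ker}
\end{equation}
The $q_1$-derivative of the phase in $Q$ is $(1+O(\sigma))(x-x')/R$, and its
higher $q_1$-derivatives are $O(\sigma|x-x'|/R)$. Two integrations by parts
give $|Q|\le C(1+|x-x'|/R)^{-2}$. Hence (\ref{ker}) is at most $CR\int g^2$.
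No regularity of $y(x)$ is needed for this.

Call any $\partial^if_m/(a_mR^{1-i})$ a unit field. Its spectral density is
supported in the band and is at most $CR^2$. Take $\chi\ge0$ equal to $1$ on
the band. It follows that the joint covariance operator on $L^2(I)$ of any
two unit fields, evaluated along the curve, has norm at most $CR$. Its trace
is at most $C|I|$, so its squared Hilbert--Schmidt norm is at most $CR|I|$.

By the chain rule, the first term of (\ref{exp}) contributes to
$\partial^jb_m$ a finite sum of unit fields with known coefficients
$\prec\theta R^{1/3-j}$. Its integral has conditional standard deviation
$\prec\theta R^{1/3-j}(R|I|)^{1/2}$, which is the right side of (\ref{avg}).
The second term contributes centred products of two unit fields, with
coefficients smaller by a factor $a_m$. By Wick's formula and the
Hilbert--Schmidt bound, its standard deviation is smaller by the same factor.
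Every $L^p$ norm of a Gaussian polynomial of degree at most two is bounded by
$C_p$ times its $L^2$ norm \cite{janson}, so both estimates hold in the sense
of $\prec$. The third term is pointwise
$\prec\mu a_m^3R^{-j}\le\sigma^2\delta_mR^{1-j}$.

This proves (\ref{avg}) for fixed $Y$, $c$ and $I$. A union bound covers all
$m$ and $Y$, with $c$ and the ends of $I$ on grids of mesh $\sigma^{40}$. The
bounds (\ref{point}) extend the result to all $c$ and $I$.\done

True trajectories depend on $f_m$, so we must pass from constant shifts to
variable ones. Let
$\|w\|=\sup|w|+\sup|w(x)-w(x')|/|x-x'|^{1/2}$.

\stm{Lemma 2} {\it Suppose that
$|\int_I\partial_c\Phi(x,c)\,dx|\le g|I|^{1/2}$ and
$|\partial_c\Phi|\le\sigma^{-10}g$ for all $I\subset[0,1]$ and all $c$ in a
ball about $0$. Then every curve $w$ in that ball satisfies}
\[
\Big|\int_I[\Phi(x,w(x))-\Phi(x,0)]\,dx\Big|\le
C\log(1/\sigma)\,g\|w\|\,|I|^{1/2}.
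\]

\prf With $w$ frozen at the left end of $I$, the integral is at most
$g\|w\||I|^{1/2}$. Now bisect $I$ repeatedly, freezing $w$ at the left end of
each piece. The $n$th bisection changes the integral by at most
$2^n\cdot g(2^{-n}|I|)^{1/2}\cdot\|w\|(2^{-n}|I|)^{1/2}=g\|w\||I|$. After
$\lceil20\log_2(1/\sigma)\rceil$ bisections, the pointwise bound shows that
the remaining error is at most $g\|w\||I|$.\done

Together with (\ref{point}) and (\ref{avg}), this gives, for $j=0,1$ and
$|c|+\sup|w|\le3\theta$,
\begin{equation}
\Big|\int_I[\partial^jb_m(x,Y+c+w)-\partial^jb_m(x,Y+c)]\,dx\Big|
\prec\delta_mR_m^{-j}\|w\|\,|I|^{1/2}.
\label{young}
\end{equation}
So (\ref{avg}) holds for $j=0,1$ along every curve within $3R_m$, in the norm
$\|\cdot\|$, of a reference curve of order $m$. If a curve $Z$ has this
property for every $m\le n$, then
\begin{equation}
\Big|\int_I\partial B^n(x,Z)\,dx\Big|\prec\bar\delta_n|I|^{1/2},\qquad
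\Big\|\int_0^x\partial B^n(x',Z)\,w\,dx'\Big\|\prec\bar\delta_n\|w\|,
\qquad\bar\delta_n\equiv\delta_n+\theta^{1/3}\le2\sigma^\kappa .
\label{lin}
\end{equation}
The second bound is Lemma 2 with $\Phi=\partial B^n(x,Z)\,c$.

\stm{Lemma 3} {\it Let $Z^n$ solve $dz/dx=B^n$ with datum $z_0$ at $x=0$ in
the set $|H|,|t|\le2$, and let $M^n=\partial Z^n/\partial z_0$.
Simultaneously for all $z_0$ and $n\le N$, the bounds (\ref{lin}) hold along
$Z^n$, and}
\[
\|M^n-1\|\prec\bar\delta_n,\qquad
\|Z^n-Z^{n-1}\|\prec\delta_nR_n\quad(n\ge1).
\]

\prf Fix an event of overwhelming probability on which the preceding bounds
hold with a loss $\sigma^{-\varepsilon'}$, where $\varepsilon'\ll\kappa$. We
use induction on $n$. The hypothesis serves only to place curves near
reference curves, so the losses do not accumulate. The case $n=0$ follows
from (\ref{point}).

Assume the result below $n$, and let $m\le n$. Summing the differences gives
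$\|Z^{n-1}-Z^{m-1}\|\le R_m$. The bound on $M^{m-1}$ places $Z^{m-1}$ within
$R_m$ of a reference curve of order $m$. The difference $w=Z^n-Z^{n-1}$
vanishes at $x=0$ and satisfies
\[
\frac{dw}{dx}=b_n(x,Z^n)+\int_0^1\partial B^{n-1}(x,Z^{n-1}+\alpha w)\,w\,
d\alpha .
\]
On any interval $[0,x]$ where $\|w\|\le R_n$, all the curves
$Z^{n-1}+\alpha w$ lie within $3R_m$ of that reference curve. There
(\ref{avg}), (\ref{young}) and (\ref{lin}) give
$\|w\|\le\sigma^{-C\varepsilon'}(\delta_nR_n+\bar\delta_n\|w\|)$. Hence
$\|w\|\le2\sigma^{-C\varepsilon'}\delta_nR_n<R_n/2$. The norm on $[0,x]$ is
continuous in $x$, so this bound holds on all of $[0,1]$. Thus (\ref{lin})
holds along $Z^n$. Applying it to $dM^n/dx=\partial B^n(x,Z^n)M^n$ gives the
bound on $M^n$.\done

We now return to the physical variables and compare trajectories at equal $x$
by the distance $d=|y-y'|+\mu|t-t'|$. The maps $(y,s)\leftrightarrow(H,s)$
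have absolute Lipschitz constants, by (\ref{der}). For $m\le n$ we also have
$|\psi^n-\psi^m|+|K^n-K^m|\prec\sigma R_m$. Lemma 3 therefore has two
consequences for trajectories that cross $x=0$ with $|y|,|t|\le1$. With
overwhelming probability, any two trajectories of $\psi^n$ satisfy
\begin{equation}
d(x)\le C_0\,d(x')\qquad(0\le x,x'\le1),
\label{lip}
\end{equation}
where $C_0\ge1$ is an absolute constant. The trajectories of $\psi^n$ and
$\psi^m$ from a common point at $x=0$ satisfy
\begin{equation}
d\prec(\delta_m+\sigma)R_m,\qquad\text{and in particular}\quad d\le R_m .
\label{trunc}
\end{equation}
The scales below $R_N$ are handled by applying these two facts in smaller and
smaller frames.

\stm{Lemma 4} {\it Suppose that $|{\bf v}-{\bf e}_1|\le1/20$, that
$\sigma^{2-\kappa}\le\mu\le1$, and that $\rho\le\theta$ satisfies
$\theta\rho^{-1/6}\le\sigma^\kappa$. With overwhelming probability, every
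trajectory of ${\bf u}$ that crosses $x=0$ with $|y|,|t|\le1/10$ stays, for
$0\le x\le1$, within distance $d\le2\rho$ of the trajectory from the same
point of the truncation at $\rho$.}

\prf Fix an integer $A\ge2C_0$ and put $\rho_j=\rho A^{-2j}$ for $j\ge0$.
Consider the frames with the same axes and speed, with length $A^{-j}$, and
with origins on a grid of mesh $A^{-j}/10$ in $|x|,|y|,|t|\le5$. Their small
parameter is $\sigma_j=\sigma A^{-j/3}$, and their background velocities are
within $1/10$ of ${\bf e}_1$. In their units $\rho_j$ and $\rho_{j+1}$ become
$\rho A^{-j}$ and $\rho A^{-j-2}$. Both are at most $\mu\sigma_j$, and
\[
\mu\sigma_j(\rho A^{-j-2})^{-1/6}\le A^{1/3-j/6}\sigma^\kappa
\le\sigma_j^{\kappa/2}.
\]
We may therefore include both among the scales of (\ref{par}), keeping $\mu$
and replacing $\kappa$ by $\kappa/2$. The probability that (\ref{lip}) or
(\ref{trunc}) fails in any of these frames is at most
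$\sum_jCA^{3j}\sigma_j^p\le C\sigma^p$ for $p>9$.

Fix a trajectory of ${\bf u}$. At each multiple of $A^{-j}$ in $[0,1)$,
launch from it a trajectory of the truncation at $\rho_j$, and follow this
for a length $A^{-j}$. Let $d_j$ be the largest distance from the true
trajectory that occurs. Now divide one such interval into $A$ equal pieces,
and launch a trajectory of the truncation at $\rho_{j+1}$ at the start of
each. By the slope bounds, (\ref{lip}) applies to all of them in the frame of
length $A^{-j}$ nearest to the first launch point. Consecutive ones are
within $d_{j+1}$ at the later launch point, and so within $C_0d_{j+1}$
throughout. By (\ref{trunc}), the first is within $\rho_j$ of the trajectory
of the truncation at $\rho_j$. Hence
\[
d_j\le\rho_j+C_0A\,d_{j+1}.
\]
Since $\eta>0$, we have $d_j=0$ for large $j$. Therefore
$d_0\le\rho\sum_j(C_0/A)^j\le2\rho$.\done

\noindent{\it Proof of Theorem 1.} From now on we write $T$ for the time in
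the theorems. On a bounded set, the H\"older norm of ${\bf u}$ of order
$1/3-\varepsilon$ has all moments bounded uniformly in $\eta$, by
Kolmogorov's criterion. Integrating
$d\Delta/dt\le T^{-\varepsilon}\Delta^{1/3-\varepsilon}$, with $\varepsilon$
arbitrary, gives $\Delta(T)\prec\Delta_0+T^{3/2}$. This proves (\ref{main}),
up to a factor $T^{-10\varepsilon}$, if $\Delta_0\ge T^{3/2}$ or
$U\le T^{1/2-\varepsilon}$. Since $U\prec1$, it remains to treat
$\Delta_0\le T^{3/2}$ and $T^{1/2-\varepsilon}\le U\le T^{-\varepsilon}$.

Take the frames centred at the release of the first element, with $V$ and the
angle of the axes on grids of mesh $T$, with
$T^{1/2-\varepsilon}/2\le V\le2T^{-\varepsilon}$, and with $\ell=2VT$. There
are polynomially many of them, and $\sigma=(2T/V^2)^{1/3}$ lies between two
positive powers of $T$. We may thus use the lemmas in all of them at once.
Choose the one for which $V{\bf e}_1$ is closest to ${\bf u}({\bf 0},0)$.
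Then $|{\bf v}-{\bf e}_1|\le1/20$ with overwhelming probability.

In the units of this frame the final time is $1/2$, we have
$\Delta_0\le T^\varepsilon$, and the second element crosses $x=0$ with
$|y|,|t|\le2\Delta_0$. Lemma 4 with $\rho=\theta^6\sigma^{-6\kappa}$ and
(\ref{lip}) give $d\le C(\Delta_0+\rho)$ for $0\le x\le1$. Speeds are
bounded, so the separation at equal times is at most
$C(\Delta_0+\rho)/\mu$. We take $\mu$ to be the point of
$[\sigma^{2-\kappa},1]$ nearest to $\Delta_0^{1/6}/\sigma$, and obtain
\[
\Delta\le C\sigma^{-11\kappa}\big(\Delta_0+\sigma\Delta_0^{5/6}
+\sigma^{16}\big).
\]
In the original units the bracket becomes
$\Delta_0+\Delta_0^{5/6}(2T/V)^{1/2}+(2T)^{19/3}V^{-29/3}$. As $\kappa$ is
arbitrary, (\ref{main}) follows.

In a homogeneous incompressible flow, the velocity of a fluid element has the
Eulerian one-point law \cite{lumley}. All moments of $\Delta(T)$ are
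therefore bounded, and the exceptional events contribute $O(T^p)$ to them for
every $p$. The Gaussian vector ${\bf u}({\bf 0},0)$ has a density bounded
uniformly in $\eta$. Hence $\av{U^{-1}}\le C$, and splitting at $U=T^{1/2}$
gives
\[
\big\langle\min(T^{3/2},T^{19/3}U^{-29/3})^q\big\rangle
\le C\log(1/T)\,\big(T^{1+3q/2}+T^{19q/3}\big).
\]
With $\Delta_0^{5/3}T\le\Delta_0^2+T^6$ this proves (\ref{ms}). If
$\Delta_0\le T^7$, then $\Delta_0^{5/6}(T/U)^{1/2}\prec T^{19/3}U^{-29/3}$,
which proves (\ref{mom}).\done

\noindent{\it Proof of Theorem 2.} We use the same frames, but select one by
the velocity at the origin of the mean flow and the modes
$|{\bf k}|\le T^{-1/2}$. This velocity differs from ${\bf u}({\bf 0},0)$ by
$\prec T^{1/6}$. The selection depends only on the background, so it does not
affect the law of the $f_m$. Let $h_0$ be the $y$-component of
$\boldsymbol\Delta_0$. We may restrict to $1/\Lambda\le V\le\Lambda$ and
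$|h_0|\ge\Delta_0/\Lambda$, because the excluded probability is small for
large fixed $\Lambda$. Then $\sigma\asymp T^{1/3}$, and in the units of the
frame ${\bf u}$ and its truncations are within $\prec\sigma^{1/2}$ of
${\bf e}_1$.

Put $\beta=\varepsilon/4$ and $\kappa=\beta/2$, and define $\mu$ by
$\theta=\sigma^\beta D^{1/6}$. The hypothesis on $D$ gives
$C^{-1}\sigma^{2-\beta}\le\mu\le C\sigma^{3\beta}$. Take $R_m=\theta2^{-m}$,
and choose $n<N$ so that $R_n$ and $R_N$ exceed $D\sigma^{\beta/2}$ and
$D\sigma^{3\beta}$, respectively, by factors in $[1,2)$. Then (\ref{par})
holds and $\bar\delta_n\asymp\sigma^{11\beta/12}$. Let $\tau(x)$ be the time
lag of the second element at position $x$. We shall find that $\mu\tau$ is of
order $\sigma^\beta\Delta_0$, so we call an error {\it negligible} if it is
$\prec\sigma^{4\beta/3}\Delta_0$.

We first replace both trajectories by those of $\psi^n$. If $\eta\ge R_n$,
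nothing changes. Otherwise $D=\Delta_0$, and Lemma 4 and (\ref{trunc}) bound
the error by $\prec R_N+(\delta_n+\sigma)R_n$, which is negligible. At $x=0$
the two data in the $z$ plane differ by $w_0=(h_0,0)$, up to an error
$\prec(\sigma^{1/2}+\mu)\Delta_0$. By Lemma 3 this error can also be
neglected.

Let $Z_\alpha$ solve $dz/dx=B^n$ with the datum of the first element shifted
by $\alpha w_0$, and let $M_\alpha$ be its Jacobian. Then
\begin{equation}
Z_1(x)-Z_0(x)=w_0+\int_0^1d\alpha\int_0^x
\partial B^n(x',Z_\alpha)M_\alpha w_0\,dx' .
\label{duh}
\end{equation}
Replacing $M_\alpha$ by $1$ costs $\prec\bar\delta_n^2\Delta_0$ by
(\ref{lin}), and dropping $\partial B^0$ costs $\prec\theta^{1/3}\Delta_0$.
By Lemma 3,
\[
\|Z_\alpha-Y_m-\alpha w_0\|\prec(\delta_m+\sigma)R_m+\bar\delta_n\Delta_0 .
\]
So, by (\ref{young}), replacing $Z_\alpha$ by $Y_m+\alpha w_0$ in
$\partial b_m$ costs $\prec\bar\delta_n^2(1+D/R_n)\Delta_0$. All three errors
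are negligible.

The curves are now independent of $f_m$, and the estimates in the proof of
Lemma 1 apply. The last two terms of (\ref{exp}) contribute
$\prec\sigma\delta_m\Delta_0$. The first contributes to the $s$-component of
$\partial b_m\,w_0$ the amount
\[
-\mu h_0\big(K_H^3\,\partial_y^2f_m+3K_HK_{HH}\,\partial_yf_m
+K_{HHH}\,f_m\big).
\]
The last two terms here also contribute $\prec\sigma\delta_m\Delta_0$. Let
$(y_m(x),t_m(x))$ be the trajectory of $\psi^{m-1}$ through the origin. Since
$|K_H-1|\prec\sigma^{1/2}$, we may replace $K_H^3$ by $1$ and
$K(x,Y_m+\alpha w_0)$ by $y_m+\alpha h_0$. By the covariance bound, applied
also to $\partial_y^3f_m$ along intermediate curves, this costs
$\prec\sigma^{1/2}\delta_m(1+D/R_m)\Delta_0$, which is negligible.
Integrating over $\alpha$, we find that up to a negligible error
\begin{equation}
\mu\tau(\tfrac12)=-\sum_{m=1}^n\xi_m,\qquad
\xi_m=\mu\int_0^{1/2}\big[\partial_yf_m(x,y_m+h_0,t_m)
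-\partial_yf_m(x,y_m,t_m)\big]\,dx .
\label{xi}
\end{equation}

We set $\xi_m=0$ if the velocity bounds for $\psi^{m-1}$ fail. Given the
modes in $\psi^{m-1}$, the variable $\xi_m$ is centred Gaussian. Unless it
has been set to zero, its variance is
\[
\nu_m=2\theta^2\int_{\text{band }m}k_2^2|{\bf k}|^{-14/3}(1-\cos k_2h_0)
\Big|\int_0^{1/2}e^{i\varphi_{\bf k}}dx\Big|^2d{\bf k}.
\]
By (\ref{ker}), $\nu_m\le C\theta^2R_m^{5/3}\min(1,h_0^2/R_m^2)$, and
$\nu_m=0$ for bands beyond the cut-off. The bands with $R_m/D$ outside
$[1/J,J]$ therefore contribute at most
$CJ^{-1/3}\theta^2h_0^2D^{-1/3}$ in total.

For the other bands put $x-x'=R_mr$ in (\ref{ker}). Since $dy_m/dx\to0$
uniformly and $\sigma\to0$, the phase in $Q$ tends to $q_1r$. Also
$|Q|\le C(1+|r|)^{-2}$, so dominated convergence gives
\[
R_m\int\chi(R_m{\bf k})\Big|\int_0^{1/2}e^{i\varphi_{\bf k}}dx\Big|^2d{\bf k}
\longrightarrow\pi\int\chi(0,q_2)\,dq_2 .
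\]
The left side is monotone in $\chi$, so sharp band edges can be approximated
from above and below by smooth ones. Letting $J\to\infty$ we obtain, in
probability,
\[
\frac1\nu\sum_m\nu_m\to1,\qquad
\nu=4\pi\theta^2\int_1^{1/\eta}k^{-8/3}(1-\cos kh_0)\,dk
\asymp\theta^2h_0^2D^{-1/3}\asymp(\sigma^\beta\Delta_0)^2 ,
\]
with $\eta$ and $h_0$ in the units of the frame. Put
$\zeta=\nu^{-1/2}\sum\xi_m$. Successive conditioning shows that, for real
$r$, the variable $\exp(ir\zeta+r^2\sum\nu_m/2\nu)$ has mean $1$ given the
background. The ratio $\sum\nu_m/\nu$ is bounded and tends to $1$. Hence
$\zeta$ is asymptotically standard normal and independent of the background,
and so of ${\bf u}({\bf 0},0)$.

At the final time the first element is at $x_*$, with
$|x_*-\frac12|\prec\sigma^{1/2}$. By Lemma 3, the increment of $Z_1-Z_0$
between $\frac12$ and $x_*$ is $\prec\bar\delta_n\sigma^{1/4}\Delta_0$, which
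is negligible. The difference in $y$ at $x_*$ is $O(\Delta_0)$, which is
$o(\nu^{1/2}/\mu)$ because $\mu\le C\sigma^{3\beta}$. Therefore
$\boldsymbol\Delta=(\nu^{1/2}/\mu)(\zeta{\bf e}_1+o(1))$. In the original
units $\nu/\mu^2$ becomes
$4\pi\sigma^2\ell^{1/3}S(h)(1+o(1))=8\pi TS(h)(1+o(1))/V$. Since $V/U\to1$
and ${\bf e}_1-{\bf e}\to0$, this is (\ref{clt}).\done

These results make part of the picture in \cite{NV} precise. In that picture
pairs travel together for long periods and are separated near hyperbolic
stagnation points. The last term of (\ref{main}) equals
$t^{3/2}(t/U^2)^{29/6}$. If $\Delta_0\le t^{3/2+\varepsilon}$, then only
pairs released with speed $U\le t^{1/2-\varepsilon}$ have an appreciable
chance of reaching the Richardson separation $t^{3/2}$. They form a fraction
$O(t^{1-2\varepsilon})$ of all pairs, too few to sustain (\ref{rich}). Slow
pairs also shape the limit law (\ref{clt}). Because of the factor $U^{-1/2}$,
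its tail probability decays as the inverse fourth power of the separation. In
this regime the limit law is therefore not the stretched exponential fitted
in \cite{NV,jullien}.

Two limitations should be stated. First, we prove no lower bound for
$D\le t^7$. There the exponents $19/3$ and $4$ are upper bounds only,
although the heuristic argument suggests that they are exact for $\lambda>0$.
Second, the theorems concern a continuum of modes, and their constants are
not explicit. They do not rule out an apparent $t^3$ range in a computation
with a finite scale ratio and a few hundred modes. They show that such a
range cannot persist in the Gaussian model as the scale ratio grows.

\end{document}
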